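# Exact decay of the pair correlation of the one-dimensional Riesz gas at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-distance asymptotics of the pair correlation function of the one-dimensional gas with pair potential $|x|^{-s}$, for every $s>0$ with $s\ne1$ and at every temperature. The truncated correlation decays like $r^{-(2-s)}$ for $s<1$ and like $r^{-s}$ for $s>1$, with the constants predicted by liquid-state theory. The proof uses a transfer theorem, with no Markov assumption, that identifies the pair correlation of a point process with the covariance of its spacings to leading order.

## 1. Introduction

Chan, Heydenreich and Jansen [CHJ] ask how decay of correlations passes from the spacings of a point process on the line to the process itself. Their motivation is statistical mechanics, where spacings are much easier to analyse. They prove exponential decay for a class of geometrically ergodic Markov spacings, which covers hard-core potentials of finite range. For power-law interactions the spacings are not Markov and the decay is not exponential. We treat the basic model of this kind.

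Fix $s\in(0,1)\cup(1,\infty)$ and $\beta>0$. The circular Riesz gas consists of $N$ points on $\mathbb R/N\mathbb Z$ with density proportional to
$$\exp\Big(-\beta\sum_{i<j}v_N(x_i-x_j)\Big),\qquad v_N(x)=|x|^{-s}+\sum_{j\ne0}\big(|x+jN|^{-s}-|jN|^{-s}\big).$$
By scaling, unit density is no restriction.

Boursier [Bo, Theorems 3 and 4] proved that as $N\to\infty$ the gas converges to a stationary point process. She also proved that the finite-dimensional laws of the gaps converge to those of the Palm spacings $(Z_n)_{n\in\mathbb Z}$ of this process. (Her $\beta$ is half of ours.) We use this only to name the limit, since our proof applies to any subsequential limit. The pair correlation function is
$$\rho_2(r)=\sum_{n\ge1}p_n(r)\qquad(r>0),$$
where $p_n$ is the density of $X_n=Z_1+\dots+Z_n$.

### Previous results

For $s<1$, the function $\rho_2(r)-1$ is conjectured to decay exactly like $r^{-(2-s)}$; see [AM] and Lewin's survey [L]. For $s>1$, the classical prediction [EGM] is $\rho_2(r)-1\sim-\beta\chi^2r^{-s}$, where $\chi$ is the reduced compressibility. The following is known.

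* For integrable power-law potentials, exact decay is known at low activity [BGM].
* Boursier [Bo] proved at all temperatures that $\operatorname{Cov}(Z_0,Z_n)=O(n^{-\max(s,2-s)+\varepsilon})$. For $s<1$ she also proved that the exponent cannot be improved, and found the asymptotics of the number variance. These results concern gaps or integrated quantities, and they do not give pointwise decay of $\rho_2-1$.
* Lachièze-Rey [LR, §4.4] bounded the spectral measure near zero for $s<1$. He left open whether its density behaves like $|k|^{1-s}$.
* For the log-gas ($s=0$), Assiotis [As] found the leading asymptotics of $\rho_2$, using the exact structure of the $\mathrm{Sine}_\beta$ process. That structure has no known analogue for $s>0$.

### New results

Put $\kappa=\max(s,2-s)>1$ and $\theta=\frac12\min(s,1)$.

**Theorem 1.** *For all $s\in(0,1)\cup(1,\infty)$ and $\beta>0$, the function $\rho_2$ is continuous, and there is $\delta>0$ such that*
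$$\rho_2(r)-1=-\mathfrak c\,r^{-\kappa}+O(r^{-\kappa-\delta}),\qquad \operatorname{Cov}(Z_0,Z_n)=-\mathfrak c\,n^{-\kappa}+O(n^{-\kappa-\delta})$$
*as $r,n\to\infty$. Here*
$$\mathfrak c=\frac{(1-s)\cot(\pi s/2)}{2\pi\beta}\quad(s<1),\qquad\qquad \mathfrak c=\beta\chi^2\quad(s>1),$$
*and*
$$\chi:=1+\int_{\mathbb R}(\rho_2(|x|)-1)\,dx=\sum_{n\in\mathbb Z}\operatorname{Cov}(Z_0,Z_n).$$
*If $s>1$, then $\chi>0$. If $s<1$, then $\chi=0$ and the structure factor satisfies*
$$S(k):=1+\int_{\mathbb R} e^{\mathrm ikx}(\rho_2(|x|)-1)\,dx\sim\frac{|k|^{1-s}}{2\beta\,\Gamma(1-s)\sin(\pi s/2)}\qquad(k\to0).$$

In particular the leading term never oscillates, so the transition of the log-gas at $\beta=2$ has no counterpart here. The borderline case $s=1$ is not treated.

The passage from spacings to points is a general statement. In it, $\theta$ and $\kappa$ are free parameters.

**Theorem 2 (transfer).** *Fix $0<\theta\le\frac12$, $\kappa\ge1$ and $0<\delta\le\theta/2$. For each large real $r$, let $(Z_n)$ be a stationary real sequence of mean one, which may depend on $r$. Let $X_n=Z_1+\dots+Z_n$ and $\sigma=r^\theta$. Suppose that for some $1\le A=r^{o(1)}$ the following hold for indices in $[r/2,3r/2]$.*

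* (T1) *$|\mathbb Ee^{\mathrm ikX_n}|\le Ae^{-\sigma|k|/A}$ for all real $k$.*
* (T2) *For complex $|z|<\sigma^{-1/2}$ we have $\mathbb Ee^{z(X_n-n)}=e^{F_n(z)}$, with $F_n$ holomorphic and $|F_n(z)|\le A\sigma^2|z|^2$.*
* (T3) *$|F_{n+1}(z)-2F_n(z)+F_{n-1}(z)|\le A|z|^2r^{-\kappa}$ on the same disc.*

*Let $\gamma=\gamma(r)$ satisfy $|\operatorname{Cov}(Z_0,Z_n)-\gamma|\le Ar^{-\kappa-\delta}$ for $|n-r|\le r^{3/4}$. Then the densities $p_n$ of $X_n$ satisfy*
$$\sum_{|n-r|\le r^{3/4}}p_n(r)=1+\gamma+O(r^{-\kappa-\delta+o(1)}).$$

### Method

We replace the gas by a very close model that is analytic and uniformly convex (§§3–4). A pathwise estimate for its linearized Langevin dynamics (§5) allows us to run the dynamics in a complex field. This gives a zero-free polydisc for the Laplace transform, and hence (T2) and (T3) (§6). The same estimate shows that the response between two distant gaps passes through a single long jump, which gives the constant (§7).

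Several ingredients are borrowed.

* Modifying a Hamiltonian outside a typical set appears in [BEY, Bo], and comparison with the equally spaced configuration appears in [Bo].
* The representation of covariances and the coupling of dynamics come from [HS, FS].
* Complex Langevin dynamics was proposed in [Pa].
* Lemma 3(a) uses deterministic flows as in [Pe], and Lemma 5 uses the complex translation of [MS].
* Proposition 8 is a theorem of Jaffard type [J], proved by Sjöstrand's localization [Sj].

**Conventions.** The parameter $r$ is large. We write $X\prec Y$ if $|X|\le r^{o(1)}Y$, with a deterministic factor that is uniform in all other variables. A quantity is *negligible* if it is $O(r^{-j})$ for every $j$. Constants $c,C>0$ may depend on the fixed parameters, but never on $r$ or $N$.

## 2. Proof of Theorem 2

Fix a small $\tau>0$, and put $k_0=r^\tau/\sigma$, $D=r^{3\tau}\sigma$ and $x=n-r$. In this section $X\lesssim Y$ means $X=O(r^{C\tau}Y)$, with $C$ independent of $\tau$.

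By (T1), $p_n$ exists and is $O(1)$-Lipschitz. By (T2) with $z=\pm1/(A\sigma)$, the probability $\mathbb P(|X_n-n|>D/2)$ is negligible. So the terms with $|x|>D$ are negligible.

**Expansion in $n$.** Let $\Delta$ denote the second difference in $n$. The value of $z^{-2}\Delta F_n(z)$ at $0$ is $\frac12\Delta\operatorname{Var}X_n=\operatorname{Cov}(Z_0,Z_n)$. Hence $|\gamma|\le2Ar^{-\kappa}$. Since $\delta\le\theta/2$, the Schwarz lemma gives
$$\Delta F_n(z)-\gamma z^2\lesssim|z|^2r^{-\kappa-\delta}\qquad(|z|\le3k_0,\ |x|\le D).$$
Write
$$F_n(z)=P(z)+xQ(z)+\tfrac12\gamma z^2x^2+e_n(z),$$
where the holomorphic functions $P,Q$ are chosen so that $e_n=0$ for $n=\lfloor r\rfloor$ and $n=\lfloor r\rfloor+1$. Summing twice gives $e_n\lesssim r^{-\kappa-\delta}$ in the above range.

The first difference of $F_n$ at $\lfloor r\rfloor$ differs from its average over the next $\lfloor r/4\rfloor$ indices by at most $r\max|\Delta F_n|$. Therefore
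$$|Q(z)|\le CA|z|^2(\sigma^2/r+r^{1-\kappa})\le CA|z|^2,\qquad |P(z)|\le CA\sigma^2|z|^2 .$$
For real $|k|\le2k_0$ we have $|e^{P(\mathrm ik)}|\le2$, because $|e^{F_{\lfloor r\rfloor}(\mathrm ik)}|\le1$. Also $xQ(\mathrm ik)\lesssim1/\sigma$ and $\gamma k^2x^2\lesssim r^{-\kappa}$. With a fixed integer $J\ge(\kappa+\delta)/\theta$, it follows that
$$e^{F_n(\mathrm ik)}-e^{P(\mathrm ik)}\Big(\sum_{j=0}^J\frac{(xQ(\mathrm ik))^j}{j!}-\frac{\gamma k^2x^2}2\Big)\lesssim r^{-\kappa-\delta}.$$

**Fourier inversion.** Let $\vartheta$ be a smooth function supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Define
$$\hat f_j(k)=\vartheta(k/k_0)\,e^{P(\mathrm ik)}\frac{Q(\mathrm ik)^j}{j!},\qquad f_j(x)=\frac1{2\pi}\int e^{\mathrm ikx}\hat f_j(k)\,dk .$$
By (T1), inserting $\vartheta(k/k_0)$ in the inversion formula for $p_n(r)$ causes a negligible error. Since $Dk_0\lesssim1$,
$$\sum_{|x|\le D}\Big(p_n(r)-\sum_{j=0}^Jx^jf_j(x)-\frac\gamma2x^2f_0''(x)\Big)\lesssim r^{-\kappa-\delta}.$$

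For $|z|\le3k_0$, Cauchy's estimate gives $|P'(z)|\le r^{2\tau}\sigma$. So $e^PQ^j$ is bounded within distance $1/(r^{2\tau}\sigma)$ of the segment $\mathrm i[-2k_0,2k_0]$, and $\hat f_j^{(l)}=O_l((r^{2\tau}\sigma)^l)$ for every $l$. By integration by parts, the sums of $x^jf_j$ and $x^2f_0''$ can be extended to all $x\in\mathbb Z-r$ with negligible error.

These functions have Fourier support inside $(-2\pi,2\pi)$. By Poisson summation, their sums equal their integrals. For $j\ge1$ we have $\int x^jf_j=0$, because $\hat f_j(k)=O(k^{2j})$. Finally $\frac12\int x^2f_0''=\int f_0=1$. The total is $1+\gamma$, and $\tau$ was arbitrary. ∎

## 3. A priori bounds

View the gaps of the circular gas as an $N$-periodic sequence $(g_x)_{x\in\mathbb Z}$. Define $X_0=0$ and $X_x-X_{x-1}=g_x$. The letter $I$ denotes a finite interval of $\mathbb Z$, and $u_I=\sum_{x\in I}u_x$. Let $\mathcal I$ be the set of intervals with left endpoint in $\{1,\dots,N\}$. Vectors such as $\mathbf 1_I$ and $e_x=\mathbf 1_{\{x\}}$ are extended periodically, and $|u|$ is the Euclidean norm over one period.

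The law $\mu$ of the gaps is shift invariant. On the simplex $\{g_x>0,\ g_{[1,N]}=N\}$ it has density proportional to $e^{-H}$, where
$$H(g)=\sum_{I\in\mathcal I}V_{|I|}(g_I),\qquad V_n(z)=\beta\big(z^{-s}-n^{-s}+sn^{-s-1}(z-n)\big).$$
The linear terms sum to zero for each length $n$. Put $a^0_n=V_n''(n)=\beta s(s+1)n^{-s-2}$.

The function $H$ is strictly convex. We use three standard facts.

* Marginals of log-concave functions are log-concave [BL].
* A log-concave real random variable $Y$ satisfies $\mathbb P(|Y|>t\,\mathbb E|Y|)\le Ce^{-ct}$ [Bor].
* The Brascamp–Lieb inequality $\operatorname{Var}f\le\mathbb E\langle\nabla f,(H'')^{-1}\nabla f\rangle$ holds [BL].

For $n\le N/2$, let $v=n^{-1}(\mathbf 1_{[1,n]}-\mathbf 1_{[n+1,2n]})$. Then $|v_I|\le\min(|I|/n,1)$, and at most $4n$ intervals of $\mathcal I$ of each length have $v_I\neq0$. Hence
$$\sum_{I\in\mathcal I}|I|^{-s-2}v_I^2\le Cn^{-2\theta}.\tag{1}$$

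**Lemma 3.** *Under $\mu$, uniformly in large $N$:*

(a) *$\mathbb P(|X_n-n|>tn^\theta)\le Ce^{-ct}$ for all $n\ge1$.*

(b) *$\mathbb P(g_1\le t)\le Ce^{-\beta t^{-s}}$ for $t\le\frac14$, and $\mathbb EX_n^{-p}\le C_pn^{-p}$ for $p>0$.*

(c) *For $n\le N/2$, the density $p_n^N$ of $X_n$ has Fisher information at most $Cn^{-2\theta}$.*

*Proof.* (a) The variable $g_I$ is positive and log-concave with mean $|I|$, so $\mathbb Eg_I^{s+2}\le C|I|^{s+2}$. For finitely many deterministic coefficients $c_I$, $I\in\mathcal I$, Brascamp–Lieb gives
$$\operatorname{Var}\sum c_Ig_I\le\mathbb E\sup_u\sum_I\big(2c_Iu_I-V''_{|I|}(g_I)u_I^2\big)\le C\sum c_I^2|I|^{s+2}.$$
We may assume $n\le N$. For $s>1$, singletons give $\operatorname{Var}X_n\le Cn$.

For $s<1$, let $Y_i$ and $Y_i'$ be the averages of $X_{-j}$ and of $X_{n+j}$ over $2^i-1\le j\le2^{i+1}-2$. If $2^h\le n<2^{h+1}$, then
$$X_n=(Y'_h-Y_h)-\sum_{i<h}(Y'_{i+1}-Y'_i)-\sum_{i<h}(Y_i-Y_{i+1}).$$
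A term of index $i\le h$ is an average of at least $4^i$ variables $g_I$. Their intervals are distinct modulo $N$ and have length at most $C2^i$. So the term has variance at most $C2^{is}$. Summing standard deviations gives $\operatorname{Var}X_n\le Cn^s$. In both cases log-concavity gives (a).

(b) The function $\varphi(t)=e^{\beta t^{-s}}p_1^N(t)$ is log-concave, because $H-\beta g_1^{-s}$ is convex. There is $y\in[\frac14,\frac12]$ with $p_1^N(y)\le4$. Since $\mathbb Eg_1=1$ and $\mathbb Eg_1^2\le C$, there is $z\in[\frac34,C]$ with $p_1^N(z)\ge c$.

For $t\le\frac14$, put $\lambda=(y-t)/(z-y)\in[0,2]$. Then $\varphi(t)\le\varphi(y)^{1+\lambda}\varphi(z)^{-\lambda}\le C$. This proves the first claim, and the second follows by Jensen's inequality.

(c) The density $e^{-H}$ vanishes to infinite order at the boundary of the simplex, and $\partial_vX_n=1$. So the score of $X_n$ is $-\mathbb E[\partial_vH\mid X_n]$. The Fisher information is thus at most $\mathbb E(\partial_vH)^2=\mathbb E\partial_v^2H$. Now use (b) and (1). ∎

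A density $p$ with Fisher information $\mathcal J$ satisfies $\int_E|p'|\le(\mathcal J\int_Ep)^{1/2}$ and $\int(p')^2\le\mathcal J\sup p$. Hence, for $n\le N/2$, the densities $p_n^N$ are uniformly $\frac12$-Hölder and
$$p_n^N(t)\le Ce^{-c|t-n|/n^\theta}.\tag{2}$$
By Arzelà–Ascoli they converge locally uniformly to $p_n$, which obeys the same bounds. Thus $\rho_2$ is continuous and bounded on bounded sets, and the terms with $|n-r|>r^{3/4}$ contribute negligibly to $\rho_2(r)$. By (a), the covariances of the gaps also converge.

From now on $N=N(r)$ is chosen as large as we please.

## 4. An analytic, uniformly convex model

Set
$$\Lambda=\log r,\quad R=r^{20\kappa/\theta},\quad \varepsilon=\frac{\theta^2}{80\kappa},\quad\alpha=2\theta-\varepsilon,\quad w_n=n^\alpha\Lambda^{-2-2/s}.$$
Then $R^\varepsilon=r^{\theta/4}$ and $\theta<\alpha<1$. For $n\le R$ let
$$J_n=\big[\max\big(n-2\Lambda^2n^\alpha,\tfrac12n\Lambda^{-2/s}\big),\ n+2\Lambda^2n^\alpha\big].$$
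Let $\psi_n$ be the nearest-point projection onto $J_n$, convolved with the centred Gaussian density of variance $w_n^2$. It is entire, and $|\psi_n'|\le e^2$ on the strip $|\operatorname{Im}z|\le2w_n$. On this strip, therefore, $\psi_n(z)$ lies within $2e^2w_n=O(\Lambda^{-2}\min J_n)$ of $J_n$.

Define $U_n$ by $U_n(n)=U_n'(n)=0$ and
$$U_n''=\beta s(s+1)\psi_n^{-s-2}\quad(n\le R),\qquad U_n''=a_n^0\quad(n>R).$$
On the strip, and everywhere if $n>R$,
$$n^{-s-2}\prec\operatorname{Re}U_n'',\qquad U_n''-a_n^0\prec n^{-s-3+\alpha},\qquad U_n'''\prec n^{-s-3}.\tag{3}$$

Let $\mathcal V$ be the space of all real $N$-periodic sequences if $s>1$, and of those with zero sum over a period if $s<1$. Let $\Pi$ be the orthogonal projection onto $\mathcal V$. Let $\nu$ be the probability measure on $\mathbf 1+\mathcal V$ with density proportional to $e^{-\tilde H}$, where
$$\tilde H(g)=\sum_{I\in\mathcal I}U_{|I|}(g_I)+\varpi\,g_{[1,N]} .$$
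The singleton intervals give $\tilde H''\ge m$, where $0<m\le1$ and $m^{-1}\prec1$.

For $s>1$ we also have $\|\tilde H''\|\prec1$, and we choose the constant $\varpi$ so that $\mathbb E_\nu g_x=1$. For $s<1$ this mean is automatic, and we take $\varpi=0$. Write $\tilde C(x)=\operatorname{Cov}_\nu(g_0,g_x)$, and let $\tilde p_n$ be the density of $X_n$ under $\nu$.

**Lemma 4.** *There is a coupling $(g,\tilde g)$ of $\mu$ and $\nu$ with $\|g_x-\tilde g_x\|_{L^2}\prec r^{-20\kappa}$ for all $x$.*

*Proof.* If a measure $\nu'$ has a potential with Hessian at least $m$, the logarithmic Sobolev and Talagrand inequalities [OV] give
$$W_2(\mu',\nu')^2\le m^{-2}\,\mathbb E_{\mu'}|\nabla\log(d\mu'/d\nu')|^2.\tag{4}$$
Let $\nu_0$ have density proportional to $e^{-\tilde H}$ on $\{g_{[1,N]}=N\}$. Each site lies in $n$ intervals of length $n$, so (4) gives
$$N^{-1/2}W_2(\mu,\nu_0)\prec\sum_{n\ge1}n\,\|(V_n'-U_n')(X_n)\|_{L^2(\mu)} .$$
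For $n>R$ the norm is at most $Cn^{\theta-s-2}$ by Lemma 3. These terms sum to at most $CR^{-\theta}=Cr^{-20\kappa}$.

For $n\le R$, Lemma 3 shows that $|X_n-n|\le\Lambda^2n^\alpha$ and $X_n\ge n\Lambda^{-2/s}$, except on an event of negligible probability. When these bounds hold, every $z$ between $n$ and $X_n$ is at distance at least $\frac12\Lambda^2w_n$ from the complement of $J_n$. Then $\psi_n(z)-z$ is negligible, and so is $(V_n'-U_n')(X_n)$. The exceptional event contributes negligibly by Hölder's inequality, since the fourth moments are polynomially bounded in $r$.

If $s<1$, then $\nu=\nu_0$. If $s>1$, let $\nu_t$ be $\nu$ conditioned on $g_{[1,N]}=N(1+t)$. Translate it by $-t\mathbf 1$, and use (4) with $\|\tilde H''\|\prec1$. This gives $W_2(\nu_t,\nu_0)\prec|t|\sqrt N$. By Brascamp–Lieb, $\mathbb E_\nu t^2\le1/(mN)$. Hence $W_2(\nu,\nu_0)\prec1$.

For $N$ large we conclude that $W_2(\mu,\nu)\prec\sqrt N\,r^{-20\kappa}$. Average an optimal coupling over shifts. ∎

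**Lemma 5.** *Condition* (T1) *holds under $\nu$.*

*Proof.* Take $v$ as in (1), and $t=\sigma/A$ with $A=r^{o(1)}$ sufficiently large. Then $|tv_I|\le t(|I|/n)^\alpha\le w_{|I|}$. By Taylor's formula, (1) and (3),
$$\operatorname{Re}\big(\tilde H(g\pm\mathrm itv)-\tilde H(g)\big)\ge-1 .$$
Shifting the contour in the direction $v$ gives $|\mathbb E_\nu e^{\mathrm ikX_n}|\le e^{1-t|k|}$. ∎

In particular $\tilde p_n$ is $O(1)$-Lipschitz. Mollifying at scale $h<1$ and using Lemma 4, we get $p_n^N-\tilde p_n\prec h^{1/2}+h^{-2}r^{1-20\kappa}$. Take $h=r^{-6\kappa}$ and $N$ large. Then
$$p_n(r)-\tilde p_n(r)\prec r^{-3\kappa}\quad(|n-r|\le r/2),\qquad \operatorname{Cov}(Z_0,Z_x)-\tilde C(x)\prec r^{-3\kappa}\quad(|x|\le2r).\tag{5}$$

## 5. A deterministic linear estimate

Fix a bounded time interval with initial time $t_0$. For scalar functions of time, $\|\cdot\|_p$ is the $L^p$ norm on this interval. No estimate in this section depends on its length. Put $\langle x\rangle=1+\operatorname{dist}(x,N\mathbb Z)$. Sums involving this weight run over one period.

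Call a family of continuous complex functions $a_I(t)=a_{I+N}(t)$ *admissible* if $a_I$ satisfies the first two bounds in (3), with $n=|I|$. For $u$ in the complexification of $\mathcal V$, set
$$(Mu)_x=\sum_{I\ni x}a_Iu_I .$$
Then $\operatorname{Re}\langle u,Mu\rangle\ge m|u|^2$.

Split $M=\bar M+B$, corresponding to $a_I=\bar a_{|I|}+b_I$, as follows.

* If $s<1$, take $\bar a_n=a_n^0$. Then $b_I\prec|I|^{-3-\varepsilon}$.
* If $s>1$, take $\bar a_n=\mathbf 1_{n=1}$, so that $\bar M$ is the identity. Then $b_I\prec|I|^{-s-2}$.

In both cases, with $\varepsilon'=\min(\varepsilon,\kappa-1)$,
$$\sum_{I\ni x,\ |I|\ge\ell}|I|\,\|b_I\|_\infty\prec\ell^{-\varepsilon'}\qquad(\ell\ge1).\tag{6}$$
So $B$ acts on all periodic sequences, and its $\ell^2$ and $\ell^\infty$ operator norms are $\prec1$.

For $s>1$, put $q_t(x)=e^{-t}\mathbf 1_{x=0}$. For $s<1$, put
$$q_t(x)=\frac1{2\pi}\int_{-\pi}^\pi e^{\mathrm ikx-t\hat m(k)}dk,\qquad\hat m(k)=\sum_{n\ge1}a_n^0\,\frac{1-\cos nk}{1-\cos k}\ge a_1^0 .$$
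Here $\hat m$ is the Fourier multiplier of $\bar M$.

**Lemma 6.** *For $t>0$, convolution with $q_t$ on $\mathbb Z$ acts on periodic sequences as $e^{-t\bar M}\Pi$. Moreover $\int_0^\infty|q_t(x)|\,dt\le C(1+|x|)^{-\kappa}$. If $s<1$, then also*
$$\int_0^\infty|q_t(x+1)-q_t(x)|\,dt\le\frac C{(1+|x|)^{\kappa+1}},\qquad\int_0^\infty\Big|\sum_{y\le x}q_t(y)\Big|\,dt\le\frac C{(1+|x|)^{1-s}},\tag{7}$$
$$\int_0^\infty q_t(n)\,dt=-\mathfrak c\,n^{s-2}+O(n^{2s-3}).\tag{8}$$

*Proof.* Only $s<1$ needs proof. The polylogarithm expansion
$$\operatorname{Li}_{s+2}(e^{\mathrm ik})=\Gamma(-1-s)(-\mathrm ik)^{s+1}+\sum_{j\ge0}\zeta(s+2-j)\frac{(\mathrm ik)^j}{j!}\qquad(|k|<2\pi)$$
gives
$$\hat m(k)=\hat v\,|k|^{s-1}\frac{k^2}{2(1-\cos k)}+(\text{analytic function}),\qquad\hat v=2\beta\,\Gamma(1-s)\sin\frac{\pi s}2 .$$
Hence $|\partial_k^je^{-t\hat m(k)}|\le C_j|k|^{-j}e^{-ct|k|^{s-1}}$ for $0<|k|\le\pi$.

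Take a smooth dyadic partition of unity on the punctured circle. The part of $q_t(x)$ with $|k|\asymp\xi$ is at most
$$C\xi(1+\xi|x|)^{-4}e^{-ct\xi^{s-1}},$$
and a difference in $x$ gains a factor $\xi$. Integrating in $t$ and summing over dyadic $\xi$ gives the first two integral bounds.

The same estimate shows that $q_t\in\ell^1$. Its symbol vanishes at $k=0$, so $\sum_xq_t(x)=0$. This gives the bound on partial sums and the identification with $e^{-t\bar M}\Pi$.

The left side of (8) is a Fourier coefficient of $1/\hat m$. The difference $1/\hat m-|k|^{1-s}/\hat v$ has $j$-th derivative $O(|k|^{2-2s-j})$ near zero, so it contributes $O(n^{2s-3})$ by the same dyadic argument. Finally, the inverse Fourier transform of $|k|^{1-s}$ is $-\pi^{-1}\Gamma(2-s)\cos(\pi s/2)|x|^{s-2}$ away from the origin. ∎

Define
$$(Gf)(t)=\int_{t_0}^tq_{t-t'}*f(t')\,dt',\qquad K=GB,\qquad\mathcal R=(1+K)^{-1}.$$
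The inverse exists because $K$ is a finite-dimensional Volterra operator with bounded kernel. The solution of
$$\dot u=-\Pi Mu+\Pi f,\qquad u(t_0)=0,\tag{9}$$
satisfies $u=G(f-Bu)$. That is, $u=\mathcal RGf$.

**Lemma 7.** *The entries of $K$ are dominated by a space-time convolution kernel $\bar K_t(x)$ with $\int_0^\infty\bar K_t(x)\,dt\prec\langle x\rangle^{-\kappa}$. If $s<1$, the part of $K$ due to intervals longer than $\ell$ obeys the same bound with an extra factor $\ell^{-\varepsilon}$.*

*Proof.* On $\mathbb Z$, take
$$\bar K_t(x)=\sum_{I\ni0}b^*_{|I|}\Big|\sum_{y\in I}q_t(x-y)\Big|,$$
where $b_n^*$ is the above bound on $|b_I|$ for $|I|=n$. For $s>1$ its time integral is $\prec\sum_{n>|x|}n^{-s-1}$, as required.

Let $s<1$. For $n\le|x|/2$, the intervals of length $n$ contribute $\prec n^{-1-\varepsilon}(1+|x|)^{-\kappa}$. For $n>|x|/2$, write the inner sum as a difference of two partial sums. Each endpoint ranges over $n$ consecutive integers, so by (7) these intervals contribute $\prec n^{-3-\varepsilon+s}$. Sum over $n$, or over $n>\ell$, and periodize. ∎

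The operator $K$ need not be small. Nevertheless $\mathcal R$ has the same decay.

**Proposition 8.** *For admissible coefficients and $p\in\{2,\infty\}$,*
$$\|(\mathcal Rh)_x\|_p\prec\sum_y\langle x-y\rangle^{-\kappa}\|h_y\|_p .\tag{10}$$
*The same bound holds for $\mathcal RG$. The solution of (9) also satisfies*
$$\|u_I\|_\infty\prec|I|^{2\theta}\max_y\|f_y\|_\infty.\tag{11}$$

*Proof.* Let $|||u|||$ be the $L^p$ norm in time of $|u(t)|$. Let $u=\mathcal Rh$. Then $z=u-h=-GBu$ solves $\dot z=-\Pi Mz-\Pi Bh$, so
$$|z(t)|\le\int_{t_0}^te^{-m(t-t')}|Bh(t')|\,dt'.$$
Thus $|||\mathcal Rh|||\prec|||h|||$.

To prove (10), assume by linearity that $h$ is supported at the site $0$. Partition the cycle into arcs $Q$ of length between $L/2$ and $L$, where $L$ is chosen below. Pick $x_Q\in Q$, and let $Q_0$ be the arc containing $0$. Put
$$\phi_Q=\Big(1-\frac{\operatorname{dist}(\cdot,x_Q)}{2L}\Big)_+,\qquad Y_Q=|||\phi_Qu|||,\qquad\omega(Q,Q')=\Big(1+\frac{\operatorname{dist}(x_Q,x_{Q'})}L\Big)^{-\kappa}.$$
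Then $\phi_Q\ge\frac12$ on $Q$, and
$$\phi_Qu=\mathcal R\Big(\phi_Qh+\sum_{Q'}[K,\phi_Q]\mathbf 1_{Q'}u\Big).$$

Let $\eta=\frac12\min(1,\kappa-1)$. The commutator is dominated by the kernel $\bar K_t(x)\min(1,\langle x\rangle/L)$, whose total mass is $\prec L^{-\eta}$.

If $d=\operatorname{dist}(x_Q,x_{Q'})\ge6L$, then $[K,\phi_Q]\mathbf 1_{Q'}$ involves only $O(L)$ displacements, each of size at least $d/2$. The mass is then $\prec Ld^{-\kappa}$.

By Young's inequality, $[K,\phi_Q]\mathbf 1_{Q'}$ has norm $\prec L^{-\eta}\omega(Q,Q')$ in all cases. So, for some $1\le A\prec1$ independent of $L$,
$$Y_Q\le A\,\omega(Q,Q_0)\|h_0\|_p+AL^{-\eta}\sum_{Q'}\omega(Q,Q')Y_{Q'} .$$
Since $\kappa>1$, we have $\sum_{Q'}\omega(Q,Q')\omega(Q',Q_0)\le C\omega(Q,Q_0)$. Choose $L\prec1$ with $CAL^{-\eta}\le\frac12$. Then
$$\max_Q\frac{Y_Q}{\omega(Q,Q_0)}\le2A\|h_0\|_p .$$
This proves (10), because $L^\kappa\prec1$. The bound for $\mathcal RG$ follows from Lemma 6.

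For $s>1$, (11) is now immediate. For $s<1$, use $u=G(f-Bu)$. Here $f-Bu\prec\max_y\|f_y\|_\infty$ at every site and time, and
$$\sum_{y\in\mathbb Z}\int_0^\infty\Big|\sum_{x\in I}q_t(x-y)\Big|\,dt\le C|I|^s .$$
For the last bound, use the partial sums in (7) when $y$ is within distance $|I|$ of $I$. Otherwise use the first bound of Lemma 6. ∎

## 6. A zero-free polydisc

Let $\mathcal F(\lambda)=\log\mathbb E_\nu\exp\sum_{x=1}^N\lambda_x(g_x-1)$.

**Proposition 9.** *The function $\mathcal F$ extends holomorphically to the polydisc $\max_x|\lambda_x|<r^{-\theta/2}$ in $\mathbb C^N$. There it satisfies*
$$\sum_{x\in I}\partial_x\mathcal F\prec|I|^{2\theta}\max_x|\lambda_x|,\qquad\partial_x\partial_y\mathcal F\prec\langle x-y\rangle^{-\kappa}.$$
*Consequently* (T2) *and* (T3) *hold under $\nu$, and $\tilde C(x)\prec\langle x\rangle^{-\kappa}$.*

*Proof.* Let $g(t)$ be the stationary solution of
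$$dg=-\nabla\tilde H(g)\,dt+\sqrt2\,\Pi\,dW,\tag{12}$$
where the gradient is taken in $\mathcal V$ and $W$ is a standard Brownian motion in $\mathbb R^N$. For fixed $N$ the drift is globally Lipschitz. For $\lambda$ in the polydisc, solve pathwise
$$\dot u=-\big(\nabla\tilde H(g+u)-\nabla\tilde H(g)\big)+\Pi\lambda,\qquad u(0)=0 .$$

As long as $|u_I|\le w_{|I|}$ for all $|I|\le R$, this is equation (9) with the admissible coefficients $a_I=\int_0^1U''_{|I|}(g_I+\tau u_I)\,d\tau$. For $|I|\le R$, (11) then gives
$$u_I\prec|I|^{2\theta}r^{-\theta/2}\le|I|^\alpha r^{-\theta/4},$$
and hence $|u_I|\le\frac12w_{|I|}$. By continuity, the solution exists for all time and never leaves this region.

The solution is holomorphic in $\lambda$. Its derivative in $\lambda_y$ solves (9) with $a_I=U''_{|I|}(g_I+u_I)$ and $f=e_y$. So $\partial u_x/\partial\lambda_y\prec\langle x-y\rangle^{-\kappa}$.

For real $\lambda$, the process $g+u$ is the Langevin diffusion of the measure $\nu$ tilted by $\lambda$. Uniform convexity gives $\mathbb Eu(t)\to\nabla\mathcal F(\lambda)$ as $t\to\infty$. The functions $\lambda\mapsto\mathbb Eu(t)$ are holomorphic and uniformly bounded, and the real points form a set of uniqueness. By Vitali's theorem they converge locally uniformly on the polydisc.

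This extends $\nabla\mathcal F$, and hence $\mathcal F$, with the stated bounds. By the identity theorem, $e^{\mathcal F}$ equals the Laplace transform on the whole polydisc.

Now put $F_n(z)=\mathcal F(z\mathbf 1_{[1,n]})$. The first bound gives (T2). By shift invariance,
$$F_{n+1}-2F_n+F_{n-1}=z^2\int_0^1\!\!\int_0^1\partial_0\partial_n\mathcal F\big(z(\mathbf 1_{[1,n-1]}+\tau e_0+\tau'e_n)\big)\,d\tau\,d\tau',$$
so the second bound gives (T3). ∎

## 7. The asymptotics of the gap covariance

Let $\tilde\chi=\sum_{x=1}^N\tilde C(x)$. Put $\tilde{\mathfrak c}=\mathfrak c$ if $s<1$, and $\tilde{\mathfrak c}=\beta\tilde\chi^2$ if $s>1$.

**Proposition 10.** *There is $\delta>0$ such that $\tilde C(n)=-\tilde{\mathfrak c}\,n^{-\kappa}+O(r^{-\kappa-\delta})$ for $|n-r|\le r/2$.*

*Proof.* Take $a_I(t)=U''_{|I|}(g_I(t))$, with $g$ the stationary solution of (12). Take $t_0=0$ and $u=\mathcal RGe_0$. Let $\mathsf P(t,t')$ be the propagator of $\dot u=-\Pi Mu$, composed with $\Pi$. Its norm is at most $e^{-m(t-t')}$. Stationarity and the preceding proof at $\lambda=0$ give
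$$\mathbb Eu_x(t)=\int_0^t\mathbb E\,\mathsf P(t',0)_{x0}\,dt'=\tilde C(x)+O(m^{-1}e^{-mt}).\tag{13}$$

Let $T=\Lambda^2/m\prec1$, so that the error in (13) is negligible for $t\ge T$. Norms in time now refer to $[0,3T]$. Put $c_0=\varepsilon'/4$ and $\ell=r^{c_0/2}$. We write $X\approx Y$ if $\mathbb E\|X-Y\|_2=O(r^{-\kappa-\delta})$ for some fixed $\delta>0$.

**Step 1: one long jump.** Let $u^\circ=u\mathbf 1_{[-\ell,\ell]}$ and
$$h=(1+K)(u-u^\circ)=Ge_0-(1+K)u^\circ .$$
Then $u_n=(\mathcal Rh)_n$. Since $\|u_x\|_\infty\prec\langle x\rangle^{-\kappa}$, Lemma 7 gives
$$\|h_x\|_\infty\prec\langle x\rangle^{-\kappa},\qquad\sum_{x=1}^N\|h_x\|_\infty\prec\ell^{1-\kappa}.$$
In (10), use the first bound within distance $r/4$ of $n$ and the second bound elsewhere. This shows that the sites farther than $\ell$ from $n$ contribute $\prec\ell^{1-\kappa}r^{-\kappa}$ to $u_n$.

For $|x-n|\le\ell$ we have $h_x=(G(e_0-Bu^\circ))_x$. We show that this is almost independent of $x$.

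*Case $s>1$.* For $|y|\le\ell$ and $d=x-y$, (3) gives
$$B_{xy}=\sum_{j>d}(j-d)a_j^0+O(r^{-s-\varepsilon/2})=\beta n^{-s}+O(r^{-s-\varepsilon/2}).$$
Periodic images are absorbed in the error because $N$ is large. Define
$$\xi=\sum_{|y|\le\ell}u_y,\qquad\zeta(t)=-\beta n^{-s}\int_0^te^{-(t-t')}\xi(t')\,dt' .$$

*Case $s<1$.* By Lemma 7, deleting the intervals longer than $\ell$ from $B$ changes $h_x$ by $\prec\ell^{-\varepsilon}r^{-\kappa}$. After this deletion, $f=e_0-Bu^\circ$ is supported in $[-2\ell,2\ell]$ modulo $N$. Over one period it satisfies $\sum_y\|f_y\|_\infty\prec1$ and $\sum_yf_y=1-\xi$, where
$$\xi=\sum_{|y|\le\ell}\omega_yu_y,\qquad\omega_y=\sum_{I\ni y,\ |I|\le\ell}|I|\,b_I\prec1 .$$
By (7), replacing $q_t(x-y)$ by $q_t(n)$ costs $\prec\ell r^{-\kappa-1}$. Periodic images are again absorbed. Define
$$\zeta(t)=\int_0^tq_{t-t'}(n)\,(1-\xi(t'))\,dt'.$$

In both cases $\xi\prec1$ and $\zeta\prec r^{-\kappa}$. Also $\|h_x-\zeta\|_\infty=O(r^{-\kappa-\delta})$ for $|x-n|\le\ell$ and some $\delta>0$. Applying (10) once more,
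$$u_n\approx(\mathcal R(\zeta\mathbf 1))_n.\tag{14}$$

**Step 2: the two ends decouple.** Start $g$ at time $-T$. Let $W'$ be an independent copy of $W$, and let $\mathcal S=[-r/4,r/4]$ modulo $N$. Define two more stationary solutions of (12), with fresh independent initial values at time $-T$:

* $g^1$ is driven by $W$ on $\mathcal S$ and by $W'$ off $\mathcal S$;
* $g^2$ is driven by $W'$ on $\mathcal S$ and by $W$ off $\mathcal S$.

Then $g^1$ and $g^2$ are independent. Superscripts $1$ and $2$ mark objects built from them. We claim that
$$\mathbb E\|g_x-g_x^1\|_2\prec r^{(1-\kappa)/2}\qquad(|x|\le r/16),\tag{15}$$
and that the same holds for $g^2$ when $|x-n|\le r/16$.

To prove this, let $g'$ have the initial value of $g^1$ and the noise $W$. By convexity, $\mathbb E|g(t)-g'(t)|^2\le2Nm^{-1}e^{-2m(t+T)}$. The law of $(g,g')$ is shift invariant, so $\mathbb E\|g_x-g'_x\|_2$ is negligible.

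On $[-T,3T]$, Duhamel's formula gives $g'-g^1=\mathcal R'\Xi$. Here $\mathcal R'$ has the admissible coefficients $\int_0^1U''_{|I|}(\tau g'_I+(1-\tau)g^1_I)\,d\tau$, and
$$\Xi(t)=\sqrt2\int_{-T}^te^{-(t-t')\bar M}\Pi\,\mathbf 1_{\mathcal S^c}\,d(W-W')(t').$$
The entries of $e^{-t\bar M}\Pi$ have modulus at most $1$. By Lemma 6, the time integrals of their moduli are at most $C\langle x-y\rangle^{-\kappa}$. The Itô isometry therefore gives
$$\mathbb E\,\Xi_x(t)^2\le C\sum_{y\notin\mathcal S}\langle x-y\rangle^{-\kappa}.$$
This is bounded for all $x$, and is at most $Cr^{1-\kappa}$ for $|x|\le r/8$. Now (10) with $p=2$ proves (15). The proof for $g^2$ is the same.

Put $D^i_x=\sum_{I\ni x}|I|\,\|a_I-a_I^i\|_2$. By (6), $D_x^i\prec1$, and the intervals longer than $r^{1/4}$ contribute $\prec r^{-c_0}$. For $|x|\le r/32$, the bound on $U_n'''$ in (3) and (15) show that the shorter intervals contribute to $\mathbb ED^1_x$ an amount
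$$\prec r^{(1-\kappa)/2}\sum_{j\le r^{1/4}}j^{-s}\le Cr^{(1-\kappa)/4}.$$
So $\mathbb ED_x^1\prec r^{-c_0}$ for $|x|\le r/32$. Likewise $\mathbb ED_x^2\prec r^{-c_0}$ for $|x-n|\le r/32$.

Use the identity $\mathcal R-\mathcal R^i=\mathcal R^iG(B^i-B)\mathcal R$, and apply Proposition 8 first with $p=\infty$ and then with $p=2$. For any random $f$ bounded by $1$ at all sites and times, we get
$$\mathbb E\|((\mathcal R-\mathcal R^1)f)_y\|_2\prec r^{-c_0}\quad(|y|\le\ell),\qquad\mathbb E\|((\mathcal R-\mathcal R^2)f)_n\|_2\prec r^{-c_0}.$$

Apply the first estimate to $Ge_0$. For $s<1$, use also $\|\omega_y-\omega^1_y\|_2\le D_y^1$. This gives $\mathbb E\|\xi-\xi^1\|_2\prec\ell r^{-c_0}=r^{-c_0/2}$, so $\zeta\approx\zeta^1$. Then (14), (10) and the second estimate give
$$u_n\approx(\mathcal R^2(\zeta^1\mathbf 1))_n .$$
The operator $\mathcal R^2$ is independent of $\zeta^1$. So, with $\bar\zeta=\mathbb E\zeta$,
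$$\mathbb Eu_n\approx\mathbb E(\mathcal R(\bar\zeta\mathbf 1))_n.\tag{16}$$

**Step 3: the constant for $s<1$.** The sequence $\mathcal R(\bar\zeta\mathbf 1)-\bar\zeta\mathbf 1$ lies in the range of $G$, so it has zero sum. By shift invariance, the right side of (16) equals $\bar\zeta$.

Shift invariance and $G\mathbf 1=0$ also give
$$\sum_{y=1}^N\mathbb E[\omega_yu_y]=\mathbb E[\omega_0(\mathcal RG\mathbf 1)_0]=0 .$$
Hence $\mathbb E\xi\prec\ell^{1-\kappa}$. By (8) and the bound $|q_t|\le e^{-a_1^0t}$, we get $\bar\zeta(t)=-\mathfrak c\,n^{-\kappa}+O(r^{-\kappa-\delta})$ for $t\ge T$.

**Step 4: the constant for $s>1$.** Here $\bar\zeta\mathbf 1=-\beta n^{-s}G(\mathbb E\xi\,\mathbf 1)$. So the right side of (16) is
$$-\beta n^{-s}\int_0^t\phi(t-t')\,\mathbb E\xi(t')\,dt',\qquad\phi(t)=N^{-1}\mathbb E\langle\mathbf 1,\mathsf P(t,0)\mathbf 1\rangle .$$
We have $|\phi(t)|\le e^{-mt}$. By (13), $\int_0^\infty\phi=\tilde\chi$, and $\mathbb E\xi(t')-\tilde\chi\prec\ell^{1-\kappa}$ for $t'\ge T$. For $t\ge2T$ the expression therefore equals $-\beta\tilde\chi^2n^{-s}+O(r^{-s-\delta})$.

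In both cases, average (16) over $t\in[2T,3T]$ and use (13). ∎

## 8. Proof of Theorem 1

**Spacings.** By (5) and Proposition 9, $\operatorname{Cov}(Z_0,Z_n)=O(n^{-\kappa+o(1)})$. So the series $\chi_0=\sum_{n\in\mathbb Z}\operatorname{Cov}(Z_0,Z_n)$ converges absolutely. Cutting both sums at distance $r$ gives $\tilde\chi-\chi_0\prec r^{1-\kappa}$. Proposition 10 and (5) now give the asymptotics of $\operatorname{Cov}(Z_0,Z_n)$, for the moment with $\chi_0$ in place of $\chi$.

**Points.** Apply Theorem 2 to $\nu$ with $\gamma=-\tilde{\mathfrak c}\,r^{-\kappa}$. After decreasing $\delta$, its hypotheses hold by Lemma 5 and Propositions 9 and 10. Together with (2) and (5), this gives the asymptotics of $\rho_2$.

**The identity $\chi=\chi_0$.** For an integer $L$, put
$$\Sigma(L)=L+2\int_0^L(L-t)(\rho_2(t)-1)\,dt .$$
Since $\rho_2-1$ is integrable, $\Sigma(L)/L\to\chi$. Put $Y_n=X_n-n$. Using $\rho_2=\sum p_n$ and $\mathbb EY_n=0$,
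$$\Sigma(L)=2\sum_{n\ge1}\big(\mathbb E(L-X_n)_+-(L-n)_+\big)=\sum_{n\ge1}\big(\mathbb E|n-L+Y_n|-|n-L|\big).$$

Let $D=\lceil L^\theta\log^2L\rceil$. By Lemma 3(a), the terms with $|n-L|>D$ sum to $o(1)$. Replacing $Y_n$ by $Y_L$ in the remaining terms costs $O(D^{1+\theta})=o(L)$. The sum $\sum_{|j|\le D}(|j+y|-|j|)$ equals $y^2+O(1)$ for $|y|\le D$, and always lies in $[0,y^2+1]$. Therefore $\Sigma(L)=\operatorname{Var}X_L+o(L)$, and
$$\chi=\lim_{L\to\infty}\frac{\operatorname{Var}X_L}L=\chi_0 .$$
For $s<1$ this limit is zero by Lemma 3(a). For $s>1$ it is positive by Lemma 3(c) and the Cramér–Rao inequality.

**Structure factor.** Let $s<1$. Since $\chi=0$, dominated convergence gives
$$S(k)=2\int_0^\infty(\cos kx-1)(\rho_2(x)-1)\,dx\sim2\mathfrak c\,|k|^{1-s}\int_0^\infty\frac{1-\cos y}{y^{2-s}}\,dy .$$
The last integral equals $\pi/(2\Gamma(2-s)\cos(\pi s/2))$, which gives the stated constant. ∎
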